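\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acal}{{\mathcal A}}
\newcommand{\bcal}{{\mathcal B}}
\newcommand{\ycal}{{\mathcal Y}}
\newcommand{\ccf}{\chi_{\rm CF}}
\newcommand{\oo}{{\omega_1}}
\newcommand{\oot}{{\omega_2}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\rest}{\upharpoonright}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\def\<{\langle}
\def\>{\rangle}

\subjclass[2020]{03E35, 03E05, 03E50}
\keywords{conflict free coloring, almost disjoint, chromatic number, Martin's axiom}
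\title[Monotonicity and Martin's axiom]
{Colorings of almost disjoint set-systems: monotonicity and Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of the points of a set-system is {\em conflict free} if
every member has a point whose color is not repeated in that member.
Let $\ccf(\lambda,\kappa,\mu)$ be the least number of colors that
suffices for all systems of $\lambda$ sets of size $\kappa$ with
pairwise intersections of size $<\mu$. Hajnal, Juh\'asz, Soukup and
Szentmikl\'ossy conjectured that it is a decreasing function of
$\kappa$. We show that this consistently fails, settle a problem of
Erd\H os, Galvin and Hajnal from 1975, and answer three further
questions of the first four authors. In particular,
\begin{itemize}
\item for each $n<\omega$ and for arbitrarily large $\lambda$, starting
with $\omega_{n+2}$, it is consistent that
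$\ccf(\lambda,\omega_n,\omega)=\omega$ but
$\ccf(\lambda,\omega_{n+1},\omega)=\lambda$;
\item $MA_{\omega_n}$ is consistent with an uncountably chromatic system
of $(nk+1)$-element subsets of $\omega_n$ in which any $k+1$ points lie
in only countably many members;
\item in ZFC, $\ccf(\lambda,t,k+1)=\lambda$ whenever
$k<t\le 2k<\omega\le\lambda$;
\item stick implies $\ccf(\oo,\oo,\omega)=\oo$, while in the Cohen model
$\ccf(2^\omega,2^\omega,\omega)<2^\omega$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $\acal$ be a set-system and $f:\cup\acal\to\rho$. The coloring $f$
is {\em proper} if it is constant on no member of $\acal$. It is {\em
conflict free} if on each $A\in\acal$ it takes some value exactly once.
The least $\rho$ for which such colorings exist are denoted by
$\chi(\acal)$ and $\ccf(\acal)$, respectively.

The system $\acal$ is {\em $(\mu,\nu)$-almost disjoint} if no $\nu$ of
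its members have $\mu$ points in common. For $\nu=2$ we say {\em
$\mu$-almost disjoint}. A {\em $(\lambda,\kappa,\mu)$-system} is a
$\mu$-almost disjoint system of $\lambda$ sets of size $\kappa$, and
$\chi(\lambda,\kappa,\mu)$ and $\ccf(\lambda,\kappa,\mu)$ are the suprema
of $\chi$ and $\ccf$ over these systems. We always assume that
$\lambda\ge\kappa\ge\mu$ and $\lambda\ge\omega$. Both numbers are at most
$\lambda$, and both increase with $\lambda$ and with $\mu$.

Proper colorings of almost disjoint systems have been studied since
Miller \cite{M} and Erd\H os and Hajnal \cite{EH}; for systems of finite
sets the basic papers are \cite{EHR} and \cite{EGH}. The conflict free
theory was founded by Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy in
\cite{HJSS}. Later Soukup \cite{S} and Kojman \cite{Ko} obtained ZFC upper
bounds for systems of sets of size at least $\beth_\omega$.

Shrinking the members of a system can only make it harder to color
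properly, so $\chi(\lambda,\kappa,\mu)$ decreases with $\kappa$. This
reasoning breaks down for $\ccf$, because a color that is unique in a
subset of $A$ may be repeated in $A$. Still, every value computed in
\cite{HJSS} supported the following.

\begin{conj}[{\cite[Conjecture 1]{HJSS}}]
$\ccf(\lambda,\kappa,\mu)\le\ccf(\lambda,\kappa',\mu)$ whenever
$\kappa>\kappa'$.
\end{conj}

Our main result, theorem \ref{tm:main}, shows that this can fail between
any two consecutive cardinals $\omega_n$ and $\omega_{n+1}$, and by the
largest possible margin. Consistently,
$$\ccf(\lambda,\omega_n,\omega)=\omega\quad\mbox{and}\quad
\ccf(\lambda,\omega_{n+1},\omega)=\lambda.$$
No large cardinals are needed. We may take $\lambda=\omega_{n+2}$, which
is the least possible value.

The second question we settle is older. Erd\H os, Galvin and Hajnal
\cite[Theorem 5.6]{EGH} deduced from $MA_\lambda$ that
$\chi(\acal)\le\omega$ for each $(k+1,\omega)$-almost disjoint
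$\acal\subs[\lambda]^{<\omega}$ whose members have more than $2k$
elements. Their Problem 2 asks whether finite multiplicity may be
replaced here by countable multiplicity, that is, $\omega$ by $\oo$ in the
almost disjointness condition. In \cite[Section 2]{HJSS} the theorem is
extended to $\ccf$ and the problem is restated as open.

By theorem \ref{tm:egh} the answer is negative, however large the
members are required to be. For members of size at least $2k+2$ the
proposed statement is in fact independent of ZFC plus Martin's axiom, see
theorem \ref{tm:pos}. For members of size $2k+1$ it is false unless $\oot$
is Mahlo in $L$, see theorem \ref{tm:nonrefl}.

We also answer Problems 3.1, 10.2 and 10.3 of \cite{HJSS}, in theorems
\ref{tm:odd}, \ref{tm:stick} and \ref{tm:cohen}. The first two have
positive answers and the third has a negative one.

The paper consists of two independent parts:

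\smallskip
\noindent Part I. Systems of finite sets,

\smallskip
\noindent Part II. The case $\lambda\ge\kappa\ge\omega=\mu$.

\smallskip
\noindent Each ends with problems that we could not solve. For notation
and for the basic facts on forcing we refer to \cite{Ku}. We write
$E^\lambda_\kappa$ for the set of ordinals below $\lambda$ of cofinality
$\kappa$.

\bigskip
\begin{center}
\sc Part I. Systems of finite sets
\end{center}

\section{Martin's axiom and $(k+1,\oo)$-almost disjoint systems}

In this section $k\ge1$ is a natural number. We start with the answer to
the problem of Erd\H os, Galvin and Hajnal.

\begin{theorem}\label{tm:egh}
Assume GCH. For every $n\ge1$ there is a $(k+1,\oo)$-almost disjoint
system $\acal\subs[\omega_n]^{nk+1}$ such that $\chi(\acal)>\omega$ holds
in every CCC extension. Consequently, for any $\lambda$, the existence of
uncountably chromatic systems of this kind is consistent with
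$MA_\lambda$.
\end{theorem}

The proof uses a stepping up procedure. A {\em pointed system} on an
uncountable set $U$ is a $(k+1,\oo)$-almost disjoint system $\acal$ of
non-empty finite subsets of $U$, together with a countable-to-one map
$t:\acal\to U$. For example, $[\oo]^{k+1}$ is pointed by $t(A)=\max A$.

Put $\lambda=|U|^+$ and call the sets $\{\delta\}\times U$ the {\em
columns} of $\lambda\times U$. A {\em pattern} is a point-finite sequence
$\<Z_u:u\in U\>$ of countable subsets of $\lambda\times U$. A pattern
involves only boundedly many columns. So, given a family of at most
$\lambda$ patterns, we may choose patterns $\<Z^\delta_u:u\in U\>$ for
$\delta<\lambda$ in such a way that $Z^\delta_u\subs\delta\times U$ and
each of the given patterns occurs for unboundedly many $\delta$. We then
put
$$\acal^*=\big\{(\{\delta\}\times A)\cup x:\ \delta<\lambda,\ A\in\acal,\
x\in[Z^\delta_{t(A)}]^k\big\},$$
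and let $t^*$ send the displayed member to $\<\delta,t(A)\>$.

\begin{lemma}\label{lm:step}
$\acal^*$ and $t^*$ form a pointed system on $\lambda\times U$.
\end{lemma}

\begin{proof}
Clearly $t^*$ is countable-to-one. Suppose that $|s|=k+1$ and
$s\subs(\{\delta\}\times A)\cup x$. As $|x|=k$, the last column met by
$s$ is column $\delta$, so $s$ determines $\delta$. If $s$ lies in this
column, there are only countably many possibilities for $A$. Otherwise
$s$ has a point in $Z^\delta_{t(A)}$. This leaves finitely many
possibilities for $t(A)$, and again countably many for $A$. For each $A$
there are countably many possibilities for $x$.
\end{proof}

Given $f:\lambda\times U\to\omega$, call a color {\em frequent} if it
occurs in unboundedly many columns. Call a set {\em full} if every
frequent color occurs on it infinitely often. If $\delta$ is large enough,
then all colors in column $\delta$ are frequent. For such $\delta$ we
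have:
\begin{itemize}
\item[$(*)$] if $A\in\acal$, $f$ is constant on $\{\delta\}\times A$, and
$Z^\delta_{t(A)}$ is full, then $f$ is constant on a member of $\acal^*$.
\end{itemize}

\begin{proof}[Proof of theorem \ref{tm:egh}]
We construct pointed systems by induction on $n$, starting with
$[\oo]^{k+1}$. Suppose that $\acal$ works for $n$, and let $U=\omega_n$,
$\lambda=\omega_{n+1}$. By GCH there are only $\lambda$ patterns, and we
form $\acal^*$ using all of them.

Let $f:\lambda\times U\to\omega$ belong to a CCC extension. For each
$\beta<\lambda$ there is a countable full subset of
$(\lambda\setm\beta)\times U$. By the CCC, there is a sequence
$\<Z(\beta):\beta<\lambda\>$ {\em in the ground model} such that each
$Z(\beta)$ is a countable full subset of $(\lambda\setm\beta)\times U$.
Working in the ground model, select $|U|$ pairwise disjoint sets among
these. They form a pattern all of whose terms are full, and this pattern
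occurs at arbitrarily large $\delta$. By the inductive hypothesis, for
each $\delta$ there is $A\in\acal$ with $f$ constant on
$\{\delta\}\times A$. Now $(*)$ shows that $f$ is not a proper coloring of
$\acal^*$.
\end{proof}

For $n=2$, far fewer patterns suffice and no cardinal arithmetic is
needed. The hypothesis of the next result follows from $\Box_{\oo}$, so it
holds unless $\oot$ is Mahlo in $L$, see \cite{J}.

\begin{theorem}\label{tm:nonrefl}
If there is a non-reflecting stationary set $S\subs E^{\oot}_\omega$,
then there is a $(k+1,\oo)$-almost disjoint system of $(2k+1)$-element
subsets of $\oot$ with uncountable chromatic number.
\end{theorem}

\begin{proof}
For each $\gamma<\oot$ there is a regressive function $r_\gamma$ on
$S\cap\gamma$ such that the intervals $[r_\gamma(\alpha),\alpha)$ form a
point-finite family. This well-known fact is proved by induction. A
successor step adds at most one interval. If $\gamma$ is a limit, take a
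club $C\subs\gamma\setm S$ with $0\in C$, and put
$r_\gamma(\alpha)=\max\{c,r_{c'}(\alpha)\}$, where $c<\alpha<c'$ are
consecutive points of $C$.

For $\alpha\in S$ write $\alpha\times\oo$ as the increasing union of
countable sets $N_{\alpha,\zeta}$, $\zeta<\oo$. If $\zeta<\oo$ and
$|S\cap\gamma|=\oo$, then
\begin{equation}\label{eq:pat}
\big\<N_{\alpha,\zeta}\setm(r_\gamma(\alpha)\times\oo):
\alpha\in S\cap\gamma\big\>
\end{equation}
becomes a pattern after we re-index it by $U=\oo$. Form $\acal^*$ from
$\acal=[\oo]^{k+1}$ and these $\oot$ patterns.

Let $f:\oot\times\oo\to\omega$. For stationarily many $\alpha\in S$, every
frequent color occurs in cofinally many columns below $\alpha$. For such
an $\alpha$ there is $\zeta$ such that
$N_{\alpha,\zeta}\setm(\beta\times\oo)$ is full for all $\beta<\alpha$.
One $\zeta$ works for $\oot$ many $\alpha$. Hence one of the patterns
\eqref{eq:pat} has uncountably many full terms. Take a large $\delta$ at
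which it occurs. All but countably many $u<\oo$ are of the form $\max A$,
where $A\in[\oo]^{k+1}$ and $f$ is constant on $\{\delta\}\times A$. So
$(*)$ applies.
\end{proof}

With one more point in each member, a positive result is consistent
without large cardinals.

\begin{theorem}\label{tm:pos}
Assume GCH and let $\lambda\ge\oot$ be regular. In some cofinality
preserving extension $MA_\lambda$ holds, and for every $k$ and every
$(k+1,\oo)$-almost disjoint $\acal\subs[\lambda]^{<\omega}$ there is
$f:\lambda\to\omega$ such that
\begin{equation}\label{eq:inj}
|f[A]|\ge|A|-2k
\end{equation}
for all $A\in\acal$. In particular, $\chi(\acal)\le\omega$ if all members
have at least $2k+2$ elements, and $\ccf(\acal)\le\omega$ if all members
have more than $4k$ elements.
\end{theorem}

\begin{proof}
Given $k$ and $\acal$, call $D\subs\lambda$ {\em closed} if $A\in\acal$
and $|A\cap D|>k$ imply $A\subs D$. Every countable set is included in a
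countable closed set. Let $R(\acal)$ consist of the functions
$f:D\to\omega$, with $D$ countable and closed, that satisfy \eqref{eq:inj}
for all members $A\subs D$. It is ordered by reverse inclusion. The union
of a countable chain of conditions is a condition.

\begin{claim}\label{cl:am}
If $f,g\in R(\acal)$ agree on their common domain and $x<\lambda$, then
$f$ and $g$ have a common extension that is defined at $x$.
\end{claim}

Indeed, take a countable closed $D\supset\dom f\cup\dom g\cup\{x\}$ and
extend $f\cup g$ to $D$ so that the new points get distinct colors. A
member $A\subs D$ that lies in neither $\dom f$ nor $\dom g$ has at most
$2k$ old points, so it satisfies \eqref{eq:inj}.

Consider a countable support iteration of posets of this form. It is
countably closed. The conditions all of whose coordinates are ground model
functions are dense. To see this, take a decreasing sequence
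$\<p_n:n<\omega\>$ in which $p_{n+1}$ decides all coordinates of $p_n$,
and form the coordinatewise union. By CH, among any $\oot$ such conditions
there are two that agree, in every coordinate, on the common domain. Claim
\ref{cl:am} yields a common extension of these two, by recursion on the
coordinates. So the iteration is $\oot$-CC. With the usual bookkeeping,
after $\lambda^+$ steps we reach a model in which every system has a
coloring satisfying \eqref{eq:inj}.

Now force $MA_\lambda$ with a CCC poset. If $\dot\acal$ is forced to be a
$(k+1,\oo)$-almost disjoint subset of $[\lambda]^{<\omega}$, let $\acal'$
consist of the finite sets that some condition forces into $\dot\acal$. By
the CCC, $\acal'$ is $(k+1,\oo)$-almost disjoint. A coloring that works
for $\acal'$ works for $\dot\acal$ as well.

For the last assertion, note that if $|f[A]|>|A|/2$ then some color occurs
on $A$ exactly once.
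\end{proof}

\section{The value of $\ccf(\lambda,t,k+1)$ for $t\le 2k$}

In \cite[Corollaries 3.3 and 3.5]{HJSS} the following equality was proved
for $t=2k$, and for $t=2k-1$ when $\lambda$ is not the successor of a
singular cardinal. The missing case is Problem 3.1 there.

\begin{theorem}\label{tm:odd}
If $k<t\le2k<\omega\le\lambda$ then $\ccf(\lambda,t,k+1)=\lambda$.
\end{theorem}

\begin{proof}
By monotonicity in the third variable we may assume that
$k=\lceil t/2\rceil$. In view of the results just quoted, let $t=2k-1$,
$k\ge2$ and $\lambda>\omega$. It suffices to find, for each infinite
$\rho$, a $(\rho^+,2k-1,k+1)$-system with no conflict free coloring in
$\rho$ colors.

Fix injections $e_\gamma:\gamma\to\rho$ for $\gamma<\rho^+$. For
$\gamma<\rho^+$ and $i<\rho$ let $H_{\gamma,i}$ be sets of size $k-2$,
disjoint from each other and from $\rho^+$. Our system consists of the
sets
$$A(\alpha,\beta,\gamma)=\{\alpha,\beta,\gamma\}\cup H_{\beta,i}\cup
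H_{\gamma,i},\quad\mbox{where }\alpha<\beta<\gamma<\rho^+,\
i=e_\gamma(\alpha).$$
A member is determined by its three ordinals. It is also determined by the
indices of its two sets $H$, since $\gamma$ and $i$ determine $\alpha$. So
two distinct members share at most $2+(k-2)=k$ points.

Let $f$ be a coloring with $\rho$ colors. Take a monochromatic
$X\in[\rho^+]^{\rho^+}$ and let $\alpha=\min X$. There are $\beta<\gamma$
in $X\setm\{\alpha\}$ and $i<\rho$ such that
$e_\beta(\alpha)=e_\gamma(\alpha)=i$ and $f[H_{\beta,i}]=f[H_{\gamma,i}]$.
Every color that occurs on $A(\alpha,\beta,\gamma)$ is then repeated.
\end{proof}

For finite sets much of the conjecture is true in ZFC.

\begin{proposition}\label{pr:par}
Let $1\le k<t<t'<\omega$. If $t\le2k$, or $t$ is even, or $t'$ is odd,
then $\ccf(\lambda,t',k+1)\le\ccf(\lambda,t,k+1)$.
\end{proposition}

\begin{proof}
The first case follows from theorem \ref{tm:odd}. In the other two, let
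$\rho=\ccf(\lambda,t,k+1)$, which is infinite by \cite[Corollary
3.2]{HJSS}. Let $\acal\subs[\lambda]^{t'}$ be a $(\lambda,t',k+1)$-system.
For $I\in[t']^t$ let $A_I$ consist of the points of $A$ whose positions in
the increasing enumeration of $A$ lie in $I$. Choose a conflict free
coloring $f_I:\lambda\to\rho$ of $\{A_I:A\in\acal\}$. The product $f$ of
these colorings takes some value exactly once on each $t$-element subset
of each member.

Suppose that all color classes of $f$ on some $A\in\acal$ have at least
two points. List the points of $A$ class by class, starting with a class
of odd size if there is one, and let $B$ consist of the first $t$ points.
The last class met by $B$ must be met in exactly one point. The preceding
classes have $t-1$ points in all. Since $t-1$ or $t'$ is odd, the first
class has odd size, hence at least three points. Exchange one of these for
a second point of the last class. The resulting $t$-element set has no
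unique color, a contradiction.
\end{proof}

\begin{problem}
Is $\ccf(\lambda,4,2)\le\ccf(\lambda,3,2)$ provable in ZFC?
\end{problem}

\begin{problem}
Is it consistent, relative to large cardinals, that every
$(2,\oo)$-almost disjoint triple system on $\oot$ is countably chromatic?
\end{problem}

\bigskip
\begin{center}
\sc Part II. The case $\lambda\ge\kappa\ge\omega=\mu$
\end{center}

\section{A consistent upper bound for small sets}\label{sc:up}

The aim of this section and the next is the following result.

\begin{theorem}\label{tm:main}
Assume GCH and let $n<\omega$. Let $\lambda$ be a regular cardinal such
that $\theta^{\omega_n}<\lambda$ for all $\theta<\lambda$ and
$\diamondsuit(E^\lambda_{\omega_{n+1}})$ holds. Then in some cofinality
preserving extension
$$\ccf(\lambda,\omega_m,\omega)=\omega\ \mbox{ for all }m\le n,\quad
\mbox{but}\quad\ccf(\lambda,\omega_{n+1},\omega)=\lambda.$$
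\end{theorem}

In $L$, the hypotheses hold for $\lambda=\theta^{++}$ whenever
$\theta\ge\omega_n$.

We shall add a suitable $(\lambda,\omega_{n+1},\omega)$-system and then
color all systems of smaller sets generically. The task is to make sure
that the second step does not color the system added in the first. Here we
isolate a property of forcing notions that guarantees this.

Throughout this section, $\nu$ is an infinite cardinal and
$\lambda>\nu^+$ is regular. A subset of $\lambda$ is {\em large} if it has
size $\lambda$, and {\em almost all} means all but at most $\nu$. We shall
use the following hypothesis, which is preserved by CCC forcing:
\begin{equation}\label{eq:cov}
[\theta]^{\le\nu}\mbox{ has a cofinal subset of size }<\lambda,
\mbox{ for every }\theta<\lambda.
\end{equation}

\begin{definition}\label{df:tame}
Let $P$ be a poset and $\dot X$ a $P$-name for a subset of $\lambda$. A
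set $Y\subs\lambda$ {\em serves} $q\in P$ (for $\dot X$) if $Y$ is large
and, for almost all $x\in Y$, some extension of $q$ forces $x\in\dot X$.

$P$ is {\em tame} if it is CCC and for every $\dot X$ there is a family
$\ycal$ of at most $\nu$ large sets such that each condition that forces
$\dot X$ to be large is served by a member of $\ycal$.
\end{definition}

This is modelled on the way in which unbounded families are preserved in
finite support iterations, as in Judah and Shelah \cite{JS}.

\begin{theorem}\label{tm:up}
If \eqref{eq:cov} holds, then some tame poset forces that
$\ccf(\lambda,\kappa,\omega)\le\omega$ whenever $\omega\le\kappa\le\nu$.
\end{theorem}

We begin with two remarks on a CCC poset $P$.
\begin{enumerate}[(a)]
\item To show that $P$ is tame, it suffices to find, for each $\dot X$ and
each $p$ forcing that $\dot X$ is large, a condition $r\le p$ and at most
$\nu$ sets such that every $q\le r$ is served by one of them. Indeed, take
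a maximal antichain of such conditions $r$, and note that a set serving an
extension of $q$ also serves $q$.
\item If $Z$ is large and $p_x\in P$ for $x\in Z$, then some $r$ forces
that $\{x\in Z:p_x\in\dot G\}$ is large. Otherwise, by the CCC, this set
would be forced to lie below a fixed ordinal less than $\lambda$, which is
absurd. We may take $r$ below one of the $p_x$.
\end{enumerate}

\begin{lemma}\label{lm:iter}
A finite support iteration of tame posets is tame.
\end{lemma}

\begin{proof}
The iteration is CCC. We verify the rest by induction on its length.

\medskip
\noindent{\bf Successor step.} Let $\dot X$ be a $P*\dot Q$-name. Choose
$P$-names $\dot Y_i$, $i<\nu$, for large sets that witness the tameness of
$\dot Q$ for $\dot X$. Let $\ycal_i$ witness the tameness of $P$ for
$\dot Y_i$. We claim that $\bigcup_{i<\nu}\ycal_i$ works.

Suppose that $\<p,\dot q\>$ forces $\dot X$ to be large. There are
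$p'\le p$, $i<\nu$ and, by the CCC, a ground model set $C$ of size at most
$\nu$ such that $p'$ forces: ``for each $x\in\dot Y_i\setm C$, some
extension of $\dot q$ forces $x\in\dot X$''. Any $Y\in\ycal_i$ that serves
$p'$ for $\dot Y_i$ then serves $\<p,\dot q\>$ for $\dot X$.

\medskip
\noindent{\bf Limit step.} Let $\eta$ be a limit ordinal and let
$p\in P_\eta$ force that $\dot X$ is large. Choose a large $Z$ and
conditions $p_x\le p$ with $p_x\Vdash x\in\dot X$ for $x\in Z$. We may
assume that their supports form a $\Delta$-system. Let $\alpha<\eta$
include its root and the support of $p$, and let $\dot X'$ be the
$P_\alpha$-name for $\{x\in Z:p_x\rest\alpha\in\dot G_\alpha\}$. By (b),
some $r\le p$ in $P_\alpha$ forces that $\dot X'$ is large. Let $\ycal$
witness the tameness of $P_\alpha$ for $\dot X'$.

If $q\in P_\eta$ and $q\le r$, then some $Y\in\ycal$ serves
$q\rest\alpha$ for $\dot X'$. Thus, for almost all $x\in Y$, we have
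$x\in Z$ and $p_x\rest\alpha$ is compatible with $q\rest\alpha$. With
finitely many exceptions, the supports of $p_x$ and $q$ are disjoint above
$\alpha$, and then $p_x$ is compatible with $q$. So $Y$ serves $q$ for
$\dot X$, and (a) applies.
\end{proof}

\begin{lemma}\label{lm:one}
Assume \eqref{eq:cov}, and let $\bcal\subs[\lambda]^{\le\nu}$ be an
$\omega$-almost disjoint system of infinite sets. Then a tame poset
$Q(\bcal)$ adds a conflict free coloring of $\bcal$ with $\omega$ colors.
\end{lemma}

\begin{proof}
We use a variant of the poset of \cite[Theorem 10.4]{HJSS}. Fix
$B^0\in[B]^\omega$ for each $B\in\bcal$. A condition is a pair $\<f,w\>$,
where $f$ is a finite partial function from $\lambda$ to $\omega$ and $w$
is a finite partial function on $\bcal$. For $B\in\dom w$ we require that
$w(B)\in B^0\cap\dom f$, and that no other point of $B\cap\dom f$ has the
color $f(w(B))$. The order is reverse inclusion in both coordinates.

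Any new point can be added with an unused color. Any new $B$ can be added
together with a new point of $B^0$ that gets an unused color. So the
generic coloring is total and conflict free.

Consider conditions $p_x=\<f_x,w_x\>$ for $x\in Z$, where $|Z|$ is $\oo$
or $\lambda$. Since the sets $B^0$ are countable, we may thin out $Z$ so
that
\begin{itemize}
\item the sets $\dom f_x$ and $\dom w_x$ form $\Delta$-systems with roots
$D$ and $H$, respectively;
\item $f_x\rest D$ and $w_x\rest H$ do not depend on $x$;
\item the sets $D_x=\dom f_x\setm D$ all have the same size $m$.
\end{itemize}
Put $T_x=\bigcup(\dom w_x\setm H)$. The sets $D_x$ are pairwise disjoint,
while the sets $T_x$ have size at most $\nu$ and pairwise finite
intersections.

\begin{claim}
$Q(\bcal)$ is CCC.
\end{claim}

Let $Z=\oo$. There are no sets $I,J\subs Z$ with $|I|=\omega$ and
$|J|=m+1$ such that $D_x\cap T_y\ne\empt$ for all $x\in I$ and $y\in J$.
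Otherwise each $D_x$ with $x\in I$ would meet the finite set
$\bigcup\{T_y\cap T_{y'}:\{y,y'\}\in[J]^2\}$.

In particular, there is no infinite set all of whose pairs $x<y$ satisfy
$D_y\cap T_x\ne\empt$. By $\oo\to(\oo,\omega)^2$ we may thus assume that
$D_y\cap T_x=\empt$ whenever $x<y$. Applying the same observation once
more, we find $x<y$ with $D_x\cap T_y=\empt$ as well. Then
$\<f_x\cup f_y,w_x\cup w_y\>$ is a condition.

\begin{claim}
$Q(\bcal)$ is tame.
\end{claim}

Let $p$ force that $\dot X$ is large. Choose a large $Z$ and conditions
$p_x\le p$ with $p_x\Vdash x\in\dot X$, and thin out $Z$ as above.

We may further assume that for some $R\in[\lambda]^{\le\nu}$ the sets
$T_x\setm R$ are pairwise disjoint. To see this, enumerate $Z$ as
$\{x_\xi:\xi<\lambda\}$. For $\xi\in E^\lambda_{\nu^+}$ the set
$T_{x_\xi}\cap\xi$ is bounded in $\xi$. By Fodor's theorem and
\eqref{eq:cov}, a single $R$ covers it for stationarily many $\xi$. Among
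these keep $\lambda$ many, in such a way that $T_{x_\xi}\subs\xi'$
whenever $\xi<\xi'$.

For a finite partial function $h$ from $R$ to $\omega$, let $Y_h$ be the
set of those $x\in Z$ for which
$$h(z)\ne f_x(w_x(B))\quad\mbox{whenever }B\in\dom w_x\setm H\mbox{ and }
z\in(B\cap\dom h)\setm\{w_x(B)\}.$$
There are at most $\nu$ such sets. Take $r$ as in (b), and let
$q=\<g,v\>\le r$. For almost all $x\in Z$ we have
$$D_x\cap\big(\dom g\cup\textstyle\bigcup\dom v\big)=\empt,\quad
\dom w_x\cap\dom v=H,\quad T_x\cap\dom g\subs R.$$
The first equality uses that the members of $\bcal$ have size at most
$\nu$. For such an $x$, both $g\cup f_x$ and $v\cup w_x$ are functions,
and $f_x$ colors no new point of any $B\in\dom v$. So $q$ and $p_x$ are
compatible exactly if $x\in Y_{g\rest R}$. By the choice of $r$, the
condition $q$ is compatible with $p_x$ for $\lambda$ many $x$. Hence
$Y_{g\rest R}$ is large and serves $q$. Now (a) completes the proof.
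\end{proof}

\begin{proof}[Proof of theorem \ref{tm:up}]
Iterate the posets $Q(\bcal)$, for systems $\bcal$ of size $\lambda$, with
finite supports for $(2^\lambda)^+$ steps. The usual bookkeeping takes
care of all such systems of the final model. By lemmas \ref{lm:iter} and
\ref{lm:one}, the iteration is tame.
\end{proof}

\section{A lower bound that survives tame forcing}

Let $V$, $n$ and $\lambda$ satisfy the hypotheses of theorem
\ref{tm:main}. Put $\nu=\omega_n$, $\kappa=\nu^+$ and
$S=E^\lambda_\kappa$. Note that $\lambda>2^\nu=\kappa$. We work in $V$ or
in a cofinality preserving extension of $V$.

\begin{definition}
A sequence $\<C_\delta:\delta\in S\>$ of members of $[\lambda]^\kappa$ is
{\em rich} if the following holds. Whenever $W\in V$ is large and $\ycal$
is a family of at most $\nu$ large subsets of $W$, there are $\lambda$
many $\delta\in S$ such that
$$C_\delta\subs W\quad\mbox{and}\quad|C_\delta\cap Y|=\kappa\mbox{ for all }
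Y\in\ycal.$$
\end{definition}

We stress that $W$ is taken from $V$, while $\ycal$ is arbitrary.

In $V$ there is a rich sequence with $|C_\gamma\cap C_\delta|\le\nu$ for
$\gamma\ne\delta$. Indeed, use $\diamondsuit(S)$ to guess $\nu$-sequences
of subsets of $\lambda$, and let each $C_\delta$ be a cofinal subset of
$\delta$ of order type $\kappa$. If all sets guessed at $\delta$ are
cofinal in $\delta$, choose $C_\delta$ inside their union so that it meets
each of them in $\kappa$ points.

To make the intersections finite we use Baumgartner's thinning out poset
from \cite{B}. What has to be proved is that it preserves richness.

\begin{lemma}\label{lm:thin}
Let $\tau\le\nu$ be an infinite regular cardinal such that
$\tau^{<\tau}=\tau$ and $\theta^{<\tau}<\lambda$ for all $\theta<\lambda$.
Let $\<C_\delta:\delta\in S\>$ be rich, with pairwise intersections of
size at most $\tau$. Then a $(<\!\tau)$-closed, $\tau^+$-CC poset adds a
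rich sequence $\<A_\delta:\delta\in S\>$ with pairwise intersections of
size less than $\tau$.
\end{lemma}

\begin{proof}
A condition is a function $p$ with $\dom p\in[S]^{<\tau}$ and
$p(\delta)\in[C_\delta]^{<\tau}$. We put $q\le p$ if
$\dom q\supset\dom p$, $q(\delta)\supset p(\delta)$ for $\delta\in\dom p$,
and
$$q(\gamma)\cap q(\delta)=p(\gamma)\cap p(\delta)\quad\mbox{for distinct }
\gamma,\delta\in\dom p.$$
This poset is $(<\!\tau)$-closed.

Given $\tau^+$ conditions, we may assume that their domains form a
$\Delta$-system with root $u$, and that the sets $\bigcup\ran p$ form a
$\Delta$-system with root $R$. Since $|C_\gamma\cap C_\delta|\le\tau$, we
may also assume that $p(\gamma)\cap R$ for $\gamma\in u$, and
$p(\gamma)\cap p(\delta)$ for distinct $\gamma,\delta\in u$, do not depend
on $p$. The coordinatewise union of any two of these conditions then
extends both. So the poset is $\tau^+$-CC.

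Let $A_\delta$ be the union of the sets $p(\delta)$ for $p$ in the generic
filter. By density, the pairwise intersections have size less than $\tau$.
Also $|A_\delta|=\kappa$, because any point of
$C_\delta\setm\bigcup\ran p$ can be added to $p(\delta)$.

\begin{claim}\label{cl:rich}
Suppose that $p$ forces $\dot Y$ to be a large subset of $W$. Then there
are $r\le p$, a large $Z\subs W$ and $u\in[S]^{<\tau}$ such that
$r\Vdash|\dot A_\delta\cap\dot Y|=\kappa$ whenever $\delta\in S\setm u$
and $|C_\delta\cap Z|=\kappa$.
\end{claim}

Choose a large $Z\subs W$ and conditions $p_x\le p$ with
$p_x\Vdash x\in\dot Y$ for $x\in Z$. By our assumption on $\lambda$, we
may suppose that the domains form a $\Delta$-system with root $u$, that
$p_x\rest u$ does not depend on $x$, and that the sets
$$T_x=\textstyle\bigcup\{p_x(\gamma):\gamma\in\dom p_x\setm u\}$$
form a $\Delta$-system with root $R$. Let $r=p_{x_0}$ for some $x_0\in Z$.

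Let $\delta$ be as in the claim, let $q\le r$ with $\delta\in\dom q$, and
put $T=\bigcup\ran q$. All but fewer than $\tau$ points
$x\in C_\delta\cap Z$ satisfy
$$\dom p_x\cap\dom q=u,\quad T_x\cap T\subs R,\quad x\notin T.$$
For such an $x$, obtain $s$ from $q\cup(p_x\rest(\dom p_x\setm u))$ by
adding $x$ to the value at $\delta$. Then $s\le q$, because $x\notin T$.

To see that $s\le p_x$, note that $\delta\notin\dom p_x$ and
$p_x\rest u=r\rest u$. So the only case to check is that of $\gamma\in u$,
$\gamma'\in\dom p_x\setm u$ and $z\in q(\gamma)\cap p_x(\gamma')$. Here
$z\in R\subs T_{x_0}$, so $z\in r(\gamma'')$ for some
$\gamma''\in\dom r\setm u$. Therefore
$$z\in q(\gamma)\cap q(\gamma'')=r(\gamma)\cap r(\gamma'')\subs
p_x(\gamma),$$
as required. Thus $s\Vdash x\in\dot A_\delta\cap\dot Y$. It follows that
$r$ forces $\dot A_\delta\cap\dot Y$ to be unbounded in a fixed
enumeration of $C_\delta$ of type $\kappa$. This proves the claim.

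Now let $W\in V$ be large, and let $p$ force that $\dot Y_i$ is a large
subset of $W$ for each $i<\nu$. For each $i$ take a maximal antichain
below $p$ of conditions $r$ as in claim \ref{cl:rich} for $\dot Y_i$.
Altogether, at most $\nu$ sets $Z$ and $u$ are involved. There are
$\lambda$ many $\delta$ outside all the sets $u$ such that
$C_\delta\subs W$ and $C_\delta$ meets each of the sets $Z$ in $\kappa$
points. For each such $\delta$, the condition $p$ forces that
$\dot A_\delta\subs W$ and $|\dot A_\delta\cap\dot Y_i|=\kappa$ for all
$i<\nu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:main}]
Apply lemma \ref{lm:thin} with $\tau=\omega_n,\omega_{n-1},\dots,\omega$,
in this order. The steps before the one for $\tau$ add no sequences of
ordinals of length at most $\tau$, so the arithmetical hypotheses of the
lemma hold each time. We reach a cofinality preserving, $\kappa$-CC
extension $V_1$ of $V$ with a rich sequence $\<A_\delta:\delta\in S\>$
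whose terms form a $(\lambda,\kappa,\omega)$-system $\acal$.

By the $\kappa$-CC, each set of ordinals of size at most $\nu$ in $V_1$ is
covered by such a set from $V$. Hence \eqref{eq:cov} holds in $V_1$. Let
$V_2$ be the extension of $V_1$ by the tame poset of theorem \ref{tm:up}.
In $V_2$ we have $\ccf(\lambda,\omega_m,\omega)\le\omega$ for $m\le n$.
Equality holds because these numbers are always infinite, by
\cite[Proposition 8.1]{HJSS}.

It remains to show that $\ccf(\acal)=\lambda$ in $V_2$. Let
$f:\lambda\to\rho$ belong to $V_2$, where $\rho<\lambda$. As $V_2$ is a
$\kappa$-CC extension of $V$, there is $F\in V$ such that
$f(x)\in F(x)\in[\rho]^{\le\nu}$ for all $x$. Since $\rho^\nu<\lambda$ in
$V$, the function $F$ has a constant value $K$ on some large $W\in V$.
After removing an initial segment of $W$, we may assume that each of the
sets
$$X_i=W\cap f^{-1}\{i\},\quad i\in K,$$
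is either empty or large.

In $V_1$, use a name for $f$ to obtain names $\dot X_i$ that are forced to
be subsets of $W$, and let $\ycal_i$ witness tameness for $\dot X_i$. If
$Y$ serves a condition, then so does $Y\cap W$. So we may assume that all
members of $\ycal_i$ are subsets of $W$. By richness there is $\delta$
such that $A_\delta\subs W$ and $|A_\delta\cap Y|=\kappa$ for all
$Y\in\bigcup_{i\in K}\ycal_i$.

Suppose that $q$ forces $\dot X_i$ to be large, and let $Y\in\ycal_i$
serve $q$. Since $\kappa>\nu$, there are $\kappa$ many
$x\in A_\delta\cap Y$ that some extension of $q$ forces into $\dot X_i$.
By density, $A_\delta\cap X_i$ is infinite whenever $X_i$ is large. But
$A_\delta\subs W$, and $W$ is the union of the large sets $X_i$. So every
color that occurs on $A_\delta$ occurs there infinitely often, and $f$ is
not conflict free.
\end{proof}

Under GCH, the inequalities $\chi(\lambda,\oo,\omega)\le\oo$ and
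$\ccf(\lambda,\oo,\omega)\le\oo$ are equivalent, by \cite[Corollary
9.4]{HJSS}. Since
$\chi(\lambda,\oo,\omega)\le\ccf(\lambda,\omega,\omega)$, we see that this
equivalence is not a theorem of ZFC.

\begin{corollary}
It is consistent that $\chi(\oot,\oo,\omega)\le\omega$ and
$\ccf(\oot,\oo,\omega)=\oot$.
\end{corollary}

Let us also note why $\lambda=\omega_{n+1}$ is impossible in theorem
\ref{tm:main}. Given a $(\nu^+,\nu^+,\omega)$-system
$\{A_\alpha:\alpha<\nu^+\}$, choose $\nu$ points from each set
$A_\alpha\setm\bigcup_{\beta<\alpha}A_\beta$. The chosen points meet each
$A_\alpha$ in a set of size $\nu$, and all other points may be given one
new color. Hence $\ccf(\nu^+,\nu^+,\omega)\le\ccf(\nu^+,\nu,\omega)$ in
ZFC. For $\nu=\omega$ this is observed in \cite[Section 10]{HJSS}.

\section{On $\ccf(\oo,\oo,\omega)$ and $\ccf(2^\omega,2^\omega,\omega)$}

The principle {\em stick} asserts that there are sets
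$s_\xi\in[\oo]^\omega$, $\xi<\oo$, such that every uncountable subset of
$\oo$ includes one of them. We show that it can replace CH in
\cite[Theorem 10.3]{HJSS}, and we keep the outline of that proof. The
difficulty is to find guessed sets that are not covered by finitely many
members of the system under construction. Chen, Garti and Weinert
\cite{CGW} overcame the same difficulty in deriving
$\oo\nrightarrow(\oo,\omega+2)^2$ from stick, and our argument is related
to theirs. We use the known device of applying stick twice.

\begin{theorem}\label{tm:stick}
Stick implies $\ccf(\oo,\oo,\omega)=\oo$.
\end{theorem}

\begin{proof}
We may assume that each $s_\xi$ has order type $\omega$. Partition $\oo$
into uncountable sets $T_\alpha\subs\oo\setm\alpha$, $\alpha<\oo$. Call a
set {\em sparse} if it meets each $T_\alpha$ in at most one point.

Let $\<\xi_j:j<\omega\>$ be the increasing enumeration of $s_\eta$ and let
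$\delta=\sup s_\eta$. We call $\eta$ {\em good} if each $s_{\xi_j}$ is a
sparse, bounded subset of $\delta$ and the ordinals $\min s_{\xi_j}$
converge to $\delta$. In this case put
$u_\eta=\bigcup_{j<\omega}s_{\xi_j}$.

Every uncountable sparse set $X$ includes $u_\eta$ for some good $\eta$.
Indeed, choose $\zeta_i$ recursively for $i<\oo$ so that
$s_{\zeta_i}\subs X$, and both $\zeta_i$ and $\min s_{\zeta_i}$ exceed
$\zeta_{i'}$ and $\sup s_{\zeta_{i'}}$ for all $i'<i$. Any $\eta$ with
$s_\eta\subs\{\zeta_i:i<\oo\}$ works.

For $\alpha\in T_\gamma$ put
$L_\alpha=\alpha\setm\bigcup_{\beta<\gamma}T_\beta$. By recursion we choose
$B_\alpha\subs L_\alpha$ so that
\begin{enumerate}[(i)]
\item $B_\alpha$ has finite intersection with
$M_\beta=s_\beta\cup T_\beta\cup B_\beta$ for each $\beta<\alpha$;
\item $B_\alpha\cap u_\eta$ is infinite whenever $\eta<\alpha$ is good and
$u_\eta\subs L_\alpha$.
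\end{enumerate}
A diagonal argument produces $B_\alpha$, provided that no $u_\eta$ is
almost covered by finitely many of the sets $M_\beta$, $\beta<\alpha$. For
this it suffices to show that, for each $\beta<\alpha$, the set
$s_{\xi_j}\cap M_\beta$ is finite for all large $j$.

For $T_\beta$ this holds by sparseness. Next, $s_{\xi_j}\cap s_\beta$ can
be infinite only if the two sets have the same supremum, and this happens
for finitely many $j$. If $\beta<\delta$, then $B_\beta\subs\beta$ misses
$s_{\xi_j}$ for large $j$. If $\beta\ge\delta$, then $\xi_j<\beta$, so
$B_\beta\cap s_{\xi_j}$ is finite by (i). Thus the recursion goes through.

By (i), the sets $A_\alpha=B_\alpha\cup T_\alpha$ form an
$(\oo,\oo,\omega)$-system. Let $f:\oo\to\omega$, and let $K$ be the set of
colors that occur on uncountably many $T_\beta$. Choose $\gamma$ so that
only colors from $K$ occur outside $\bigcup_{\beta<\gamma}T_\beta$. For
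each $i\in K$ there is a good $\eta_i$ with
$u_{\eta_i}\subs f^{-1}\{i\}\setm\bigcup_{\beta<\gamma}T_\beta$. Take
$\alpha\in T_\gamma$ above all the $\eta_i$ and all the sets $u_{\eta_i}$.
Then $f[A_\alpha]\subs K$, and by (ii) each color in $K$ occurs infinitely
often on $A_\alpha$.
\end{proof}

Komj\'ath proved in ZFC that $\chi(2^\omega,\omega,\omega)=2^\omega$, see
\cite[Theorem 10.1]{HJSS}. The analogous equality
$\ccf(2^\omega,2^\omega,\omega)=2^\omega$ holds under CH. Our last result
shows that it is independent of ZFC.

\begin{theorem}\label{tm:cohen}
If $\oot$ Cohen reals are added to a model of CH, then in the extension
$\ccf(2^\omega,2^\omega,\omega)\le\oo<2^\omega$.
\end{theorem}

\begin{proof}
We force with $Fn(\oot,2)$, so $2^\omega=\oot$ in the extension. Let
$\<\dot A_\alpha:\alpha<\oot\>$ be names that are forced to be members of
$[\oot]^{\oot}$ with pairwise finite intersections. We start with a
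standard reflection argument.

\begin{claim}
Let $M$ be a countably closed elementary submodel of size $\oo$ of some
large $H_\theta$ that contains this sequence of names. If
$\delta=M\cap\oot\le\alpha$, then $\dot A_\alpha\cap\delta$ is forced to
be countable.
\end{claim}

Otherwise there are $m<\omega$, distinct $x_j<\delta$, and conditions
$p_j$ of size $m$ with $p_j\Vdash x_j\in\dot A_\alpha$ for $j<\omega$. The
sequence $\<x_j,p_j\rest\delta:j<\omega\>$ is in $M$. By elementarity
there are $\beta<\delta$ and conditions $p'_j\in M$ of size $m$ such that
$p'_j\supset p_j\rest\delta$ and $p'_j\Vdash x_j\in\dot A_\beta$. Each
$p_j\cup p'_j$ is a condition of size at most $2m$, so infinitely many of
them form a $\Delta$-system. Its root forces infinitely many of them into
the generic filter. Hence it forces $\dot A_\alpha\cap\dot A_\beta$ to be
infinite, a contradiction.

By CH there is a continuous chain of $\oot$ elementary submodels of size
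$\oo$, each of which either is as in the claim or is a countable union of
such models. So the conclusion of the claim holds for a club of $\delta$.

Now work in the extension. The set
$P_\alpha=A_\alpha\setm\bigcup_{\beta<\alpha}A_\beta$ has size $\oot$.
Hence there is a club $E\subs\oot$, with $0\in E$, such that for
$\delta\in E$
$$|A_\alpha\cap\delta|\le\omega\ \mbox{ if }\alpha\ge\delta,\qquad
|P_\alpha\cap\delta|=\oo\ \mbox{ if }\alpha<\delta.$$
Let $\prec$ be a well-ordering of $\oot$ that keeps the intervals
$[\delta,\delta')$ between consecutive points of $E$ in their natural
order, and orders each of them in type at most $\oo$.

For $\alpha\in[\delta,\delta')$ pick $x_\alpha\in P_\alpha\cap\delta'$
outside all $A_\beta$ with $\beta\prec\alpha$. This is possible because
$P_\alpha$ misses $A_\beta$ for $\beta<\delta$, and only countably many
other $\beta$ precede $\alpha$. The points $x_\alpha$ are distinct. If
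$\beta\ne\alpha$ and $x_\beta\in A_\alpha$, then $\beta\prec\alpha$, and
either $\beta\in[\delta,\delta')$ or $x_\beta\in A_\alpha\cap\delta$. So
there are only countably many such $\beta$.

By recursion along $\prec$, give $x_\alpha$ a non-zero color in $\oo$ that
differs from the colors of all other $x_\beta\in A_\alpha$. Give all
remaining points the color $0$. Then the color of $x_\alpha$ is unique in
$A_\alpha$.
\end{proof}

Theorem \ref{tm:main} separates $\ccf(\lambda,\omega,\omega)$ from
$\ccf(\lambda,\oo,\omega)$ only for $\lambda\ge\oot$. So it leaves open
the first of the following problems.

\begin{problem}[{\cite[Problem 10.1]{HJSS}}]
Can $\ccf(\oo,\oo,\omega)$ be smaller than $\ccf(\oo,\omega,\omega)$?
\end{problem}

\begin{problem}
Can $\ccf(\lambda,\kappa,\mu)$ fail to be decreasing in $\kappa$ for some
uncountable $\mu$?
\end{problem}

\end{document}
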